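\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{rem}{Remark}
\newtheorem*{quest}{Question}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Nod}{\mathrm{Nod}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\subset}}
\newcommand{\cl}{{\supset}}
\newcommand{\cross}{{\times}}

\title{Encoding and constructing\\ singular real algebraic curves of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $d$, the number of topological types of connected real algebraic curves of degree $d$ in the projective plane, with arbitrary singularities, lies between $1.56^{d^2}$ and $3.23^{d^2}$. Without connectedness it is at most $3.75^{d^2}$. The previous bound, due to Simon, was $o(12^{d^2})$ for connected curves.

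\paragraph{Keywords:} Real algebraic curve, chord diagram, polar curve, planar map, string diagram, patchworking, generating series.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

This article concerns the number of shapes that a real plane algebraic curve of large degree can take, singularities included. We begin with upper bounds, obtained by encoding each curve in two ways. We then construct enough connected curves to show that the exponent has the right order of magnitude.

\subsection*{Topological types and their enumeration}

A \emph{curve of degree $d$} is given by a square-free real form of degree $d$ in three variables. An even number of rays leave each of its real singular points. The local branches pair these rays, and so define a chord diagram; see \cite{GS}. Following Simon \cite{Sim}, the \emph{topological type} of the curve is the isotopy class in $\RP^2$ of its real locus, with the singular points marked and decorated by their chord diagrams.

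Let $\All(d)$ be the number of types in degree $d$, and $\Cal(d)$ the number of those whose real locus is connected. Let $\Nod(d)$ count the types of connected curves whose only real singularities are transverse crossings of two smooth branches.

For nonsingular curves, Orevkov and Kharlamov \cite{OK} showed that the logarithm of the number of types has order $d^2$, and they later obtained the upper bound $2.92^{d^2/2}$ for large $d$ \cite{KO}. Their lower bound comes from nested ovals and says nothing about connected curves. For singular curves, the final theorem of \cite{Sim} states that $\Cal(d)=o(12^{d^2})$.

\subsection*{Two encodings and the upper bounds}

In the first section we sweep a curve by a pencil of lines. Its singular points and its turning points share a budget of $d(d-1)$ intersections with a polar curve.

In the second section we encode the result as a planar map, as in \cite{Sim}, and also as a word. A curve with many turning points has few singular points, and the map is then the shorter code. For a curve with few turning points, the word is shorter. The third section combines the two codes by the Cauchy--Schwarz inequality, and then allows components to be nested.

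\begin{thm}
For all large $d$,
\[
\Cal(d)\le 3.23^{d^2},\qquad \All(d)\le 3.75^{d^2},\qquad \Nod(d)\le 2.82^{d^2}.
\]
\end{thm}

In particular $\Cal(d)=o(12^{d^2/2})$. A by-product is Simon's conjectured bound on the number of analytic curves in the sphere with a given number of edges.

\subsection*{Construction of connected curves and the lower bounds}

In the fourth section we realize prescribed sequences of crossings and tangencies by algebraic curves of controlled degree. We count these sequences by means of plane forests.

\begin{thm}
For all large $d$,
\[
\Cal(d)\ge 1.56^{d^2},\qquad \Nod(d)\ge 1.53^{d^2}.
\]
\end{thm}

Thus $\log\Nod(d)$, $\log\Cal(d)$ and $\log\All(d)$ all have order exactly $d^2$. We do not determine the optimal constants.

\section{Preliminary notions}

\subsection{Sweeps and their cost}

Reading a real curve along a pencil of lines is a classical device; see for instance \cite{Ore}. We need a version that allows all singularities.

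\paragraph{Events and sweeps.}
An \emph{event} is a point with $p$ rays going left and $q$ rays going right, where $p+q=2k$. It is either a \emph{turn} or a \emph{singular event}. There are two turns: $\op$, with $(p,q)=(0,2)$, and $\cl$, with $(p,q)=(2,0)$. A singular event is a marked point together with a pairing of its $2k$ rays. When every pair has one ray on each side, we write the event as a permutation of $k$ letters.

A \emph{sweep} is a sequence $(g_1,\ell_1),\dots,(g_n,\ell_n)$ of events and integers, drawn from left to right. The event $g_i$ has $\ell_i$ strands below it, and replaces the next $p_i$ strands by $q_i$ new ones. There are no strands at the beginning or at the end. The isotopy class of the drawing in $\R^2$, with its marked points and pairings, is a \emph{plane type}. It does not remember the turns.

\paragraph{Species and costs.}
A turn has cost $1$, and an isolated point ($k=0$) has cost $2$. The remaining events are sorted into \emph{species} $E$, of cost $\kappa_E$, by the table below. In it, $e_E$ bounds the number of events in the species. The number $r_E$ bounds the number of pairings of $\mathbb{Z}/2k$ obtained by numbering the rays of these events counterclockwise, starting from any ray.
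\[
\begin{array}{l|c|c|c|c}
\text{species}&k&\kappa_E&e_E&r_E\\ \hline
\text{cusp: }(p,q)=(0,2)\text{ or }(2,0)&1&3&2&1\\
\text{other}&1&6&1&1\\ \hline
\text{crossing }\cross\text{: permutation }21&2&2&1&1\\
\text{tangency: permutation }12&2&4&1&2\\
\text{other}&2&7&13&3\\ \hline
\text{permutation }321&3&6&1&1\\
\text{permutations }231,\ 312&3&8&2&3\\
\text{other}&3&12&105&15\\ \hline
\text{permutation }k\cdots21&\ge4&k(k-1)&1&1\\
\text{other}&\ge4&k(k-1)+2&(2k+1)(2k-1)!!&(2k-1)!!
\end{array}
\]
The cost of a sweep is the sum of the costs of its events. The cost $\kappa(\Gamma)$ of a connected plane type is the least cost of a sweep drawing it. The cost of any plane type is the sum of the costs of its components, so it is at most the cost of any of its sweeps.

\subsection{From an algebraic curve to a sweep}

\begin{Lem}\label{polar}
Let $P$ be a real singular point of a reduced curve $f(x,y)=0$, and suppose that the vertical line is not in its tangent cone. The intersection number $I$ of $f$ and $\partial_yf$ at $P$ is at least the cost of the event at $P$.
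\end{Lem}

\begin{proof}
Let $m\ge2$ be the multiplicity, and $y_1,\dots,y_m$ the Puiseux roots through $P$. Then $I=\sum_{i\ne j}\operatorname{ord}(y_i-y_j)$. Each term is at least $1$, so $I\ge m(m-1)$. The number $k$ of real branches is at most $m$.

If $k=m$, all branches are smooth real graphs and the event is a permutation. A pair that is not inverted has even order of contact, so contributes at least $4$ to $I$. Hence $I\ge k(k-1)+2$ unless the permutation is $k\cdots21$. When $k=3$, either all three branches are tangent and $I\ge12$, or one is transverse to both others and the permutation is $321$, $231$ or $312$.

Now let $k<m$. The case $k=0$ is clear. For $k\ge3$ the bound $I\ge k(k+1)$ suffices. For $k=2$ we have $I\ge7$, since $I=6$ would mean an ordinary triple point, which has one or three real branches. For $k=1$, either $m\ge3$ and $I\ge6$, or there is a single branch, of multiplicity $2$. In the last case both rays lie on the same side and $I\ge3$.
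\end{proof}

\begin{Lem}\label{closing}
Put $D=d^2+5d+2$. Then $\All(d)$ is at most $D+1$ times the number of plane types of cost at most $D$. The same holds for $\Cal(d)$ and connected plane types.
\end{Lem}

\begin{proof}
Choose generic affine coordinates. Then $f$ and $\partial_yf$ are coprime, and both vanish at every turn. By Lemma \ref{polar} and B\'ezout's theorem, the events of the affine curve cost at most $d(d-1)$ in total. A small isotopy gives them distinct abscissae.

Let $r\le d$ be the number of real points at infinity. If $r=0$ we already have a sweep. Otherwise, add a large generic circle, which crosses the $2r$ ends of the curve. Join the $r$ left ends to the $r$ right ends by nested arcs passing above the circle. This adds $2r$ crossings and $2r+2$ turns, so the total cost is at most $D$. The result is connected if the projective curve is.

The drawing has at most $D$ edges. Naming one edge of the added circle determines the circle, by following the pairings. The projective curve is recovered from the disc inside it by attaching a M\"obius band with $r$ fibres. This determines the type, since every homeomorphism of $\RP^2$ is isotopic to the identity.
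\end{proof}

\section{Combinatorics: planar maps and reduced sweeps}

\subsection{Weighted enumeration of Eulerian maps}

Tutte \cite{Tut} proved that the number of rooted planar maps with $n_k$ vertices of degree $2k$ for each $k\ge1$ is
\begin{equation}\label{tutte}
\frac{2\,c!}{(c-v+2)!}\prod_k\frac1{n_k!}\binom{2k-1}{k}^{n_k},
\qquad v=\sum n_k\ge1,\quad c=\sum kn_k .
\end{equation}
A bijective proof is given in \cite{Sch}.

\begin{Lem}\label{maps}
Give weight $\mu_k\ge0$ to vertices of degree $2k$. Suppose that $R\ge1$ satisfies $1+\sum_k\binom{2k-1}{k}\mu_kR^k\le R$. Then the maps counted by \eqref{tutte} have total weight at most $R-1$.
\end{Lem}

\begin{proof}
Let $\mathcal R$ be the series of plane trees defined by $\mathcal R=1+\sum_k\binom{2k-1}{k}\mu_k\mathcal R^k$. By Lagrange inversion, its coefficient of $\prod\mu_k^{n_k}$ is \eqref{tutte} multiplied by $(c-v+2)/2\ge1$. Induction on the height of the trees gives $\mathcal R\le R$.
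\end{proof}

\begin{rem}[Analytic curves in the sphere]
Simon bounds the growth rate of rooted analytic combinatorial curves in the sphere, counted by edges, by $134$, and conjectures that it is less than $83$ \cite[\S3.3]{Sim}. In fact it is at most $65$. By \cite[\S2.2]{Sim}, the series $A(z)=\sum A_kz^k$ of rooted analytic chord diagrams converges at $0.063$. It satisfies $A=1+L(zA^2)$, where $L$ has nonnegative coefficients and radius less than $0.075$. Hence $A(0.063)\le\sqrt{75/63}<1.092$. Since $\binom{2k-1}{k}\le4^{k-1}$, Lemma \ref{maps} applies with $\mu_k=65^{-k}A_k$ and $R=1.023$.
\end{rem}

\subsection{Structure and enumeration of reduced sweeps}

Call a sweep \emph{reduced} if, for $2\le i<n$,
\begin{equation}\label{reduced}
\ell_{i+1}+p_{i+1}\ge\ell_i+1,
\end{equation}
with strict inequality when $g_ig_{i+1}$ is one of $\op\cl$, $\cross\cl$, $\op\cross$.

Delpeuch and Vicary \cite{DV} proved that the exchange moves below terminate on connected string diagrams. We also need two moves involving crossings, so we give a direct proof.

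\begin{Lem}\label{normal}
Every connected plane type has a sweep of least cost that is reduced.
\end{Lem}

\begin{proof}
\emph{1/ The moves.}
We may assume that the type is not a point. Start from a sweep of least cost, and apply the following moves to consecutive events other than the first:
\begin{align*}
(g,\ell)(g',\ell')&\longrightarrow(g',\ell')(g,\ell+q'-p')\qquad\text{if }\ell'+p'\le\ell,\\
(\cross,\ell)(\cl,\ell-1)&\longrightarrow(\cross,\ell-1)(\cl,\ell),\\
(\op,\ell)(\cross,\ell-1)&\longrightarrow(\op,\ell-1)(\cross,\ell).
\end{align*}
Each move preserves the cost and is realized by an isotopy of the plane fixing a neighbourhood of the first event. In the first move, an \emph{exchange}, $g'$ passes underneath $g$ from right to left. In the other two, the \emph{slides}, a small disc around the crossing makes a clockwise quarter turn. Apart from this, small discs around crossings are only translated.

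The pair $(\op,\ell)(\cl,\ell-1)$ never occurs, since straightening it would lower the cost. So the sweep is reduced once no move applies. There are finitely many sweeps with given events, and it remains to exclude a cycle of moves.

\emph{2/ Winding numbers.}
A cycle gives an isotopy $(\phi_\alpha)_{0\le\alpha\le1}$ carrying the drawing $\Gamma$ to itself. The homeomorphism $\phi_1$ preserves orientation and fixes an arc of $\Gamma$. As $\Gamma$ is connected, $\phi_1$ fixes every singular point and every oriented edge. We prolong the isotopy by a motion along the edges, stationary at the points already fixed, so that $\phi_1$ fixes $\Gamma$ pointwise.

For distinct $P,Q\in\Gamma$, consider the winding number of the loop $\phi_\alpha(P)-\phi_\alpha(Q)$ around $0$. It is symmetric and locally constant, and it vanishes for $P,Q$ near the first event. Unordered pairs of distinct points in a connected graph form a connected space. Therefore it vanishes for all pairs.

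\emph{3/ There is no cycle.}
Take for $P$ a crossing and for $Q$ a nearby point. The winding number is $-1/4$ times the number of slides at $P$, so the cycle contains no slide. It thus sends turns to turns, and each turn returns to itself. Now take for $P,Q$ any two events. Their difference is vertical only when they are exchanged, and it then crosses the vertical direction clockwise. So the cycle contains no exchange either.
\end{proof}

\paragraph{From the sweep to the word.}
The following code is a variant of the encoding of bipolar orientations by walks in \cite{KMSW}. To a reduced sweep of a connected type other than a point, associate the word
\[
g_1\,S^{j_1}g_2\,S^{j_2}\cdots S^{j_{n-1}}g_n,\qquad
j_1=\ell_2+p_2,\quad j_i=\ell_{i+1}+p_{i+1}-\ell_i-1\quad(i\ge2),
\]
where $S$ is a new letter. Read the word with a \emph{cursor}, which is $0$ after $g_1$, increases by $1$ at each $S$, and changes by $1-p_i$ at each later event $g_i$. Just before $g_i$ the cursor equals $\ell_i+p_i$, so the word determines the sweep. Since $\ell_n=p_1=0$ and $\sum p_i=\sum k_i$, the number of letters $S$ is
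\begin{equation}\label{shifts}
2+\sum_i(k_i-1).
\end{equation}

Fix $0<z<1$ and $s>0$. Give each turn the weight $b=z$ and each event of species $E$ a weight $b=b_E$. The weight of a sweep is the product of the weights of its events. Give the letters the weights $\beta(S)=s$ and $\beta(g)=b(g)s^{1-k}$. Let $w$ be the sum of $\beta(g)$ over all events with $p\le1$ and $k\ge1$.

\begin{Lem}\label{words}
Suppose that the letters other than $\op,\cl,\cross$ have total weight at most $(1-z)^2(1-\beta(\cross))$. Then the reduced sweeps of connected types other than a point have total weight at most
\[
M=w^2(s+w)^2s^{-3}.
\]
\end{Lem}

\begin{proof}
Call \emph{block} a word $\cl^i\cross^j\op^l$, with $i,j,l\ge0$, followed by one letter other than $\op,\cl,\cross$. By hypothesis the blocks have total weight at most $1$. Hence a family of concatenations of blocks, none a prefix of another, has total weight at most $1$; this is Kraft's inequality.

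Write the word of a sweep as $g_1Wg_n$. The letter $g_1$ has $p=0$, so its choices contribute at most $w$. The same holds for $g_n$, because the species are invariant under left-right reflection. By \eqref{shifts}, $W$ has at least two letters. The first two are read with the cursor at $0$ and at $1$. Each is therefore $S$ or an event with $p\le1$, and together they contribute at most $(s+w)^2$.

Fix $g_1$ and these two letters, and let $W'$ be the rest of $W$. It has no factor $\op\cl$, $\cross\cl$ or $\op\cross$, so $W'S$ is a concatenation of blocks. By \eqref{reduced}, the cursor never exceeds the current number of strands along $W$, and the two are equal at its end. The last letter of $W'S$ is thus the first at which the cursor exceeds the number of strands. So none of the words $W'S$ is a prefix of another, and the choices of $W'$ contribute at most $1/s$.

Finally, by \eqref{shifts}, the weight of a word is $s^2$ times the weight of its sweep.
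\end{proof}

\section{Upper bounds in terms of the degree}

\subsection{Combining the two encodings}

For $0<t<1$ and $\theta>0$ put
\[
u_E=t^{\kappa_E}\,\theta^{k-1}\sqrt{\tbinom{2k-1}{k}\,e_E\,r_E},
\]
with an additional factor $1-t^2$ when $E$ is the crossing. The sum over all species is
\begin{align*}
U={}&\sqrt2\,t^3+t^6+\big(\sqrt3\,t^2(1-t^2)+\sqrt6\,t^4+\sqrt{117}\,t^7\big)\theta\\
&+\big(\sqrt{10}\,t^6+\sqrt{60}\,t^8+\sqrt{15750}\,t^{12}\big)\theta^2\\
&+\sum_{k\ge4}\sqrt{\tbinom{2k-1}{k}}\,\big(1+\sqrt{2k+1}\,(2k-1)!!\,t^2\big)\,t^{k(k-1)}\theta^{k-1}.
\end{align*}
Let $K(t,B)=\sum t^{\kappa(\Gamma)}B^{f(\Gamma)}$, where $\Gamma$ runs over the nonempty connected plane types and $f(\Gamma)$ is the number of bounded faces.

\begin{Prop}\label{mix}
Suppose that $B>0$ and
\begin{equation}\label{condition}
U+t^2+B/\theta\le1.
\end{equation}
Put $z=t^2$, $R=(1-z)\theta/B$ and $s=(1-z)B/\theta$. Define the weights $b_E$ by $\beta(\cross)=u_\cross/(1-z)$, and by $e_Eb_Es^{1-k}=(1-z)u_E$ for the other species. Then, with $M$ as in Lemma \ref{words},
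\[
K(t,B)\le z+Bz+B\sqrt{(R-1)(M-z^2)}<\infty .
\]
\end{Prop}

\begin{proof}
Define $a_E$ by $\binom{2k-1}{k}r_Ea_ER^{k-1}=u_E/(1-z)$. Since $R/s=\theta^2/B^2$, every species satisfies
\begin{equation}\label{ab}
\sqrt{a_Eb_E}=t^{\kappa_E}B^{k-1}.
\end{equation}
Let $\mu_k$ be the sum of $r_Ea_E$ over the species with $2k$ rays. The hypothesis of Lemma \ref{maps} reads $1/R+U/(1-z)\le1$. That of Lemma \ref{words} reads $s+(1-z)U\le(1-z)^2$. Both are equivalent to \eqref{condition}.

The point and the smooth circle contribute $z+Bz$ to $K$. For every other connected type $\Gamma$, choose a reduced sweep of least cost. Let $b(\Gamma)$ be its weight, and $a(\Gamma)$ the product of the $a_E$ over its singular events. The sweep $\op\cl$ of the circle is reduced and has weight $z^2$, so $\sum b(\Gamma)\le M-z^2$.

Root $\Gamma$ at a corner of its unbounded face. We get a rooted Eulerian map whose vertices carry a species and a pairing, and this determines $\Gamma$. A vertex of species $E$ has at most $r_E$ possible pairings. Hence $\sum a(\Gamma)\le R-1$.

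By Euler's formula, $f(\Gamma)=1+\sum_i(k_i-1)$. So \eqref{ab} gives $t^{\kappa(\Gamma)}B^{f(\Gamma)}=B\sqrt{a(\Gamma)b(\Gamma)}$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{Connected curves and arbitrary curves}

\begin{Thm}
For all large $d$ we have $\Cal(d)\le3.23^{d^2}$, $\All(d)\le3.75^{d^2}$ and $\Nod(d)\le2.82^{d^2}$.
\end{Thm}

\begin{proof}
\emph{1/ Two choices of parameters.}
The table lists the terms of \eqref{condition}, rounded up. For $k\ge4$ the ratio of consecutive terms of $U$ is at most $4(k+1)t^{2k}\theta<1/100$, which controls the tail.
\[
\begin{array}{ccc|ccccc|c}
t&\theta&B&k=1&k=2&k=3&k\ge4&t^2+B/\theta&\text{sum}\\ \hline
0.31&2.3&1&.04302&.40492&.01887&.00180&.53089&.99950\\
0.267&10/3&1.52&.02729&.42723&.01514&.00069&.52729&.99764
\end{array}
\]

\emph{2/ Connected curves.}
The first line shows that $K(0.31,1)$ is finite. By Lemma \ref{closing}, $\Cal(d)=O(D\cdot0.31^{-D})$, and $1/0.31<3.23$.

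\emph{3/ Nested components.}
Take the second line, so that $z=0.071289$, $R\le2.037$ and $s\ge0.4234$. The singular events with $p\le1$ are the event with $p=q=1$, one of the two cusps, and at most $e_E/2$ events in each species ``other'' with $k\ge2$. Thus
\[
w\le z+(1-z)\Big(0.00037+\tfrac12\,(0.02692+0.00349+0.00019+0.00069)\Big)\le0.0862 .
\]
It follows that $M\le0.0255$ and $K(t,1.52)\le0.401$.

Let $Z_h$ be the sum of $t^{\kappa(\Gamma)}$ over the plane types whose components are nested to depth at most $h$, so that $Z_0=1$. A type of depth at most $h+1$ is determined by a multiset of connected types, each with its bounded faces filled by types of depth at most $h$. These filled components have total weight at most $K(t,Z_h)$, and each has weight at most $z$. The product formula for multisets gives
\[
\log Z_{h+1}\le\frac{-\log(1-z)}{z}\,K(t,Z_h)\le1.038\,K(t,Z_h).
\]
Since $1.038\times0.401<0.418<\log1.52$, induction gives $Z_h\le1.52$ for all $h$. By Lemma \ref{closing}, $\All(d)\le1.52\,(D+1)\,0.267^{-D}$, and $1/0.267<3.75$.

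\emph{4/ Crossings only.}
The constructions in Lemmas \ref{closing} and \ref{normal} stay within sweeps made of turns and crossings. We may therefore repeat step 2 with $U=\sqrt3\,z(1-z)\theta$. Condition \eqref{condition} holds for $B=1$, $\theta=2/(1-z)$ and $1/z=1+4\sqrt3<2.82^2$.
\end{proof}

\section{Construction and enumeration of connected curves}

\subsection{Algebraic realization of wiring diagrams}

\paragraph{Diagrams and pieces.}
Consider words in letters $\sigma_j$ and $\tau_j$, where $j\ge1$ is the \emph{level}. A word with levels less than $d$ defines a \emph{diagram} in a rectangle. It consists of $d$ \emph{floors}, the graphs of functions $y_1\le\dots\le y_d$. Each letter of level $j$, read from left to right, is a point where floors $j$ and $j+1$ meet. This point is a crossing for $\sigma_j$ and a tangency for $\tau_j$.

The \emph{pieces} are the letters $\tau_i$ and the words
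\[
\pi_{i,k}=\sigma_i\sigma_{i+1}\cdots\sigma_{k-1}\,\sigma_k\,\sigma_{k-1}\cdots\sigma_{i+1}\sigma_i\qquad(i\le k).
\]
In particular $\pi_{i,i}=\sigma_i$. The piece $\tau_i$ has \emph{load} $2$ at level $i$. The piece $\pi_{i,k}$ has load $1$ at each of the levels $i,\dots,k$.

\begin{Prop}\label{realize}
Let $d$ be even. Let $W$ be a product of pieces with levels less than $d$, whose total load $n_j$ at each level $j$ satisfies $2n_j\le d-j$. There is a curve of degree $d$ whose real locus consists of the diagram of $W$ and of disjoint arcs outside the rectangle. These arcs join the ends of floors $2i-1$ and $2i$ on the left, and likewise on the right, for $1\le i\le d/2$. The real singular points are exactly the letters of $W$, and the letters $\sigma_j$ are ordinary double points.
\end{Prop}

We use a Viro polynomial \cite{Vir} that splits into floors, as in \cite{BM}. Keeping singularities through such a gluing by the implicit function theorem is Shustin's idea \cite{Shu}. Here it can be done by an explicit local factorization.

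\begin{proof}
\emph{1/ The polynomial.}
Choose increasing real numbers $a$: first one for each piece of $W$, in order, and then one \emph{closing point} for each odd level $i<d$. Attach to $a$ a triple $(i,k,m)$, equal to $(i,k,2)$ for $\pi_{i,k}$, to $(i,i,4)$ for $\tau_i$, and to $(i,i,1)$ for a closing point. Put $m_j(a)=m$ if $i\le j\le k$, and $m_j(a)=0$ otherwise. For $0\le j\le d$, the sum $N_j=\sum_am_j(a)$ is at most $d-j$ and has the same parity. Set
\[
p_j=(1+x^2)^{(d-j-N_j)/2}\prod_a(a-x)^{m_j(a)},\qquad h_l=2^l,\qquad H_j=h_1+\dots+h_j .
\]
For small $\eps>0$, the curve will be
\[
F=\sum_{j=0}^d\eps^{H_j}\big(p_j(x)+\rho_j(x)\big)(-y)^j,
\]
where the $\rho_j$ are small real polynomials of degree less than $N_j$. In particular $\rho_0=\rho_d=0$, the degree of $F$ is $d$, and the curve avoids the point at infinity of the $y$-axis.

\emph{2/ Local factorizations.}
Choose $\delta>0$ so that the closed complex discs $|x-a|\le2\delta$ are disjoint and avoid the zeros of $1+x^2$. Let $\mathcal A_a$ be the real Banach algebra of bounded holomorphic functions on the open disc that are real on the real axis. For each $a$, put $\eta=(h_i+h_{k+1})/2$. This is an integer, and $h_k<\eta<h_{k+1}$. We look for $\alpha_1,\dots,\alpha_d\in\mathcal A_a$ such that
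\begin{equation}\label{factor}
\begin{gathered}
F=p_0\,Q\prod_{l\ne i,\,k+1}(1-\eps^{h_l}\alpha_l\,y),\\
Q=(1-\eps^\eta\alpha_{k+1}\,y)^2-\eps^{h_i}(a-x)^m\alpha_i\,y .
\end{gathered}
\end{equation}
In this product, the coefficient of $(-y)^j$ is $\eps^{H_j}\Phi_{a,j}$, where $\Phi_{a,j}$ is polynomial in $\eps$ and the $\alpha_l$. Let $\Pi_j$ be the product of $p_0$ and of the $\alpha_l$ with $l\le j$ and $l\ne i,k+1$. At $\eps=0$,
\[
\Phi_{a,j}=\begin{cases}\Pi_j&j<i,\\ \Pi_j\,(a-x)^m\alpha_i&i\le j\le k,\\ \Pi_j\,\alpha_{k+1}^2&j>k.\end{cases}
\]
We must solve $\Phi_{a,j}=p_j+\rho_j$ in $\mathcal A_a$, for all $a$ and $1\le j\le d$.

Put $\tilde p_j=p_j/(a-x)^{m_j(a)}$, a unit of $\mathcal A_a$. At $\eps=0$ a solution is given by $\rho_j=0$ and
\[
\alpha_l=\tilde p_l/\tilde p_{l-1}\quad(l\ne k+1),\qquad \alpha_{k+1}=\sqrt{\alpha_i\,\tilde p_{k+1}/\tilde p_k}.
\]
If $a$ belongs to a piece, all the $\tilde p_j(a)$ are positive, because the closing points lie to its right. If $a$ is a closing point, then $\tilde p_{i-1},\tilde p_i,\tilde p_{i+1}$ have only real roots of even order, and are positive at $a$. So in both cases $\alpha_i$ and $\alpha_{k+1}$ are real and positive on the real axis.

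At this solution, $\Phi_{a,j}$ is $(a-x)^{m_j(a)}p_0$ times a monomial in $\alpha_1,\dots,\alpha_j$ that involves $\alpha_j$. The derivative of the system in the $\alpha_l$ is therefore a triangular isomorphism onto the subspace $\prod_{a,j}(a-x)^{m_j(a)}\mathcal A_a$. By Hermite interpolation, the polynomials $\rho_j$ map isomorphically onto the quotient by this subspace. So the full derivative is invertible. The implicit function theorem gives a solution for small $\eps$, which tends uniformly to the one above.

\emph{3/ Away from the points $a$.}
Regard $p_j$ as a binary form of degree $d-j$. It has no zero on the compact set $\RP^1\setminus\bigcup_a(a-\delta,a+\delta)$. Substitute $y=\eps^{-h_l}Y$ in $F$ and divide by the lowest power of $\eps$. The result tends to $\pm Y^{l-1}(p_{l-1}-p_lY)$. Over this set, including $x=\infty$, the curve thus consists of $d$ disjoint smooth real floors $y\sim\eps^{-h_l}p_{l-1}/p_l$. In particular $F$ is square-free. To the left of the closing points these floors are positive and increase with $l$.

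\emph{4/ Near the points $a$.}
Over $[a-\delta,a+\delta]$, the linear factors in \eqref{factor} give disjoint graphs $y=\eps^{-h_l}/\alpha_l$. The roots of $Q$ have moduli between constant multiples of $\eps^{-h_i}$ and $\eps^{-h_{k+1}}$. They can therefore meet only the graphs with $i<l\le k$. The equation $Q=0$ reads
\[
Y+Y^{-1}-2=\zeta,\qquad Y=\eps^\eta\alpha_{k+1}\,y,\qquad \zeta=\eps^{h_i-\eta}(a-x)^m\alpha_i/\alpha_{k+1}.
\]

If $m$ is even, it defines two smooth real branches $\log Y=\pm2\operatorname{arsinh}(\sqrt\zeta/2)$, where $\sqrt\zeta$ is $(a-x)^{m/2}$ times a unit. They meet only at $x=a$. They cross transversally if $m=2$, and are tangent without crossing if $m=4$. This settles the pieces $\sigma_i$ and $\tau_i$.

For $\pi_{i,k}$, let $i<l\le k$. The upper root has $Y\ge1$, so it stays above the graph $l$. The lower root is below this graph at $a\pm\delta$ and above it at $a$, so they meet on each side of $a$. Moreover $\eps^{h_l-h_i}Q(x,\eps^{-h_l}/\alpha_l)$ tends uniformly on the disc to $(a-x)^2$ times a unit. By Rouch\'e's theorem, these two meetings are the only ones and are transverse. The lower root thus climbs across the graphs $i+1,\dots,k$, meets the upper root, and comes back down. This is $\pi_{i,k}$.

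If $m=1$, we may assume that $\delta$ was chosen small enough for $\zeta$ to have negative derivative on the interval. Then $(\zeta,Y)$ are coordinates, in which $Q=0$ is a hyperbola. Its branch $\zeta\ge0$ joins floors $i$ and $i+1$ coming from the left. Its branch $\zeta\le-4$ joins the same floors going to the right. The latter continue through $x=\infty$ to the left side of the diagram. This gives the stated arcs.
\end{proof}

\subsection{From plane forests to diagrams}

Call two words \emph{equivalent} if they differ by commuting letters whose levels are at least $2$ apart. The \emph{traces} of a word are its subwords on two consecutive levels. Equivalent words have the same traces.

We use plane forests whose vertices are labelled $\sigma$ or $\tau$, and speak of $\sigma$-trees and $\tau$-trees according to the root. Write $\partial T$ for the forest obtained by deleting the root of $T$. Define $W_j(T)$ as $W_{j+1}(\partial T)$ followed by the label of the root at level $j$, and extend $W_j$ to forests by concatenation. This is a form of the classical correspondence between trees and heaps of dimers \cite{Vie}. The traces determine the forest, since the parent of a letter is the next letter one level lower.

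\paragraph{The load of a forest.}
We make two definitions by simultaneous induction. A \emph{lid} is a $\sigma$-tree $T$ such that $\partial T$ is a spike. A \emph{spike} is a forest consisting of a single $\sigma$-tree, or of a $\sigma$-tree followed by a lid.

Cut any forest into groups, from right to left. If the last remaining tree is a lid and has a left neighbour, these two trees form a group. Otherwise the last tree forms a group alone. In a group made of a $\sigma$-tree followed by a lid, the root of that lid is declared \emph{free}. Do the same recursively in every $\partial T$. The \emph{load} of the forest counts $2$ for each vertex $\tau$, and $1$ for each vertex $\sigma$ that is not free.

\begin{Lem}\label{pieces}
The word $W_j$ of a forest is equivalent to a product of pieces whose total load is the load of the forest. For a spike, the product can be taken of the form $V\pi_{j,k}$, where $V$ has only levels greater than $j$.
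\end{Lem}

\begin{proof}
Argue by induction on the number of vertices, one group at a time. A tree whose root is not free contributes $W_{j+1}(\partial T)$ followed by the piece $\sigma_j$ or $\tau_j$. For a $\sigma$-tree $T$ followed by a lid $T'$, the word $W_{j+1}(\partial T')$ is equivalent to $V'\pi_{j+1,k}$, where $V'$ commutes with $\sigma_j$. The word of the group is then equivalent to
\[
W_{j+1}(\partial T)\,V'\,\sigma_j\,\pi_{j+1,k}\,\sigma_j=W_{j+1}(\partial T)\,V'\,\pi_{j,k}.
\]
The two roots together have added $1$ to the load.
\end{proof}

\begin{Lem}\label{forests}
There is an $h$ such that the series counting by load the forests with at most $h$ levels diverges at $1/6$. If only the label $\sigma$ is allowed, the same holds at $2/11$.
\end{Lem}

\begin{proof}
Let $G(\lambda)$ count all forests, and $P(\lambda)$ the spikes. A forest of load $n$ has at most $2n$ vertices, so the coefficients are finite. A forest is uniquely an optional lone lid followed by a sequence of groups of four kinds. These are a $\tau$-tree, a $\sigma$-tree that is not a lid, a $\sigma$-tree with a lid, and a $\tau$-tree with a lid. Hence
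\[
P=\lambda G(1+P),\qquad
G=1+\lambda P+G\big(\lambda^2G+\lambda(G-P)+\lambda GP+\lambda^3GP\big).
\]
Using the first equation, the second becomes $G(1-P+\lambda P)=(1+\lambda P)(1+\lambda^2G^2)$.

Suppose that $G(1/6)$ is finite. Then so is $P=P(1/6)\ge0$, and eliminating $G$ gives $32P^3+8P^2-23P+6=0$. With $X=P-0.4$, this polynomial equals
\[
0.128-1.24X+(32P+33.6)X^2,
\]
which is positive because $1.24^2<4\times0.128\times33.6$. So $G(1/6)=\infty$. Without the label $\tau$, the factor $1+\lambda^2G^2$ disappears. At $\lambda=2/11$ we then get $103P^2-95P+22=0$, which has no real root.

Let $G_h$ count the forests with at most $h$ levels. In both cases $\lambda G_h(\lambda)\ge1$ for some $h$. Considering sequences of $\sigma$-trees gives $G_{h+1}(\lambda)\ge\sum_n(\lambda G_h(\lambda))^n=\infty$.
\end{proof}

\subsection{Lower bounds in terms of the degree}

\begin{Thm}
We have
\[
\liminf_{d\to\infty}\Cal(d)^{1/d^2}\ge6^{1/4}>1.56,\qquad
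\liminf_{d\to\infty}\Nod(d)^{1/d^2}\ge(11/2)^{1/4}>1.53 .
\]
\end{Thm}

\begin{proof}
\emph{1/ Forests with the same profile.}
Fix $1<\gamma<6$, and take $h$ as in Lemma \ref{forests}. For some $n\ge1$ there are at least $\gamma^n(2n+1)^{2h}$ forests of load $n$ with at most $h$ levels. Factor their words by Lemma \ref{pieces}. At least $\gamma^n$ of them have the same number of letters and the same load at each level. Call this family $\mathcal F$.

\emph{2/ Filling the degree.}
Let $d$ be large and even. For $1\le j<d-h$ put $c_j=\lfloor(d-h-j-1)/(2n)\rfloor$. Start with the word $\sigma_2\sigma_4\cdots\sigma_{d-2}$. For each $j$ in turn, append the factored words $W_j$ of $c_j$ arbitrary members of $\mathcal F$. Since $\sum c_j=d^2/(4n)-O(d)$, there are at least $\gamma^{d^2/4-O(d)}$ choices. Different choices have different traces, because the traces can be cut at known positions into those of the individual forests.

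Level $d-1$ is not used. A level $l\le d-2$ is reached only by forests with $j+h\ge l+1$, for which $c_j\le(d-l-2)/(2n)$. The common loads of $\mathcal F$ add up to $n$, so the load at level $l$ is at most $1+(d-l-2)/2$. Proposition \ref{realize} therefore applies. The curve is connected: floors $j$ and $j+1$ meet if $j$ is even, and are joined by an arc if $j$ is odd.

\emph{3/ Reading the traces on the curve.}
Mark and number the $2d$ ends of the diagram. At each of them, record the direction in which one enters the diagram and the local orientation given by the rectangle. A type has $O(d^2)$ edges, so it carries $e^{O(d\log d)}$ such markings up to isotopy.

Given the marked type, start from the left ends and follow the pairings up to the right ends. This directs every edge of the diagram from left to right, and carries the orientation of the rectangle to every singular point. At each of these points we can then tell the lower rays from the upper ones. So we recover each floor with the sequence of letters on it, that is, all the traces. Consequently
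\[
\Cal(d)\ge\gamma^{d^2/4}\,e^{-O(d\log d)} .
\]

\emph{4/ Conclusion.}
For degree $d+1$, add to each of these curves a transverse real line that meets its real locus. The union is connected, and its new real singular points are crossings. The original type is recovered by naming one edge of the line, which loses a factor $O(d^2)$. Now let $\gamma$ tend to $6$. Using only the label $\sigma$, and $\gamma<11/2$, gives the bound for $\Nod$.
\end{proof}

\begin{quest}[The growth constant]
Do $\Cal(d)^{1/d^2}$ and $\All(d)^{1/d^2}$ converge, and to what limits? We have not been able to decide this. Gluing many curves of a fixed degree is a natural approach to convergence. The gluing theorems, however, require the singularities to impose independent conditions, and for arbitrary curves this can fail.
\end{quest}

\begin{thebibliography}{KMSW19}

\bibitem[BM07]{BM} E.~Brugall\'e and G.~Mikhalkin. Enumeration of curves via floor diagrams. \emph{C. R. Math. Acad. Sci. Paris} 345 (2007), 329--334.

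\bibitem[DV22]{DV} A.~Delpeuch and J.~Vicary. Normalization for planar string diagrams and a quadratic equivalence algorithm. \emph{Log. Methods Comput. Sci.} 18(1) (2022), paper 10.

\bibitem[GS20]{GS} \'E.~Ghys and C.-L.~Simon. On the topology of a real analytic curve in the neighborhood of a singular point. \emph{Ast\'erisque} 415 (2020), 1--33.

\bibitem[KMSW19]{KMSW} R.~Kenyon, J.~Miller, S.~Sheffield and D.~B.~Wilson. Bipolar orientations on planar maps and $\mathrm{SLE}_{12}$. \emph{Ann. Probab.} 47 (2019), 1240--1269.

\bibitem[KO04]{KO} V.~M.~Kharlamov and S.~Yu.~Orevkov. The number of trees half of whose vertices are leaves and asymptotic enumeration of plane real algebraic curves. \emph{J. Combin. Theory Ser. A} 105 (2004), 127--142.

\bibitem[OK00]{OK} S.~Yu.~Orevkov and V.~M.~Kharlamov. Asymptotic growth of the number of classes of real plane algebraic curves when the degree increases. \emph{Zap. Nauchn. Sem. POMI} 266 (2000), 218--233.

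\bibitem[Ore99]{Ore} S.~Yu.~Orevkov. Link theory and oval arrangements of real algebraic curves. \emph{Topology} 38 (1999), 779--810.

\bibitem[Sch97]{Sch} G.~Schaeffer. Bijective census and random generation of Eulerian planar maps with prescribed vertex degrees. \emph{Electron. J. Combin.} 4(1) (1997), R20.

\bibitem[Shu98]{Shu} E.~Shustin. Gluing of singular and critical points. \emph{Topology} 37 (1998), 195--217.

\bibitem[Sim22]{Sim} C.-L.~Simon. Topologie et d\'enombrement des courbes alg\'ebriques r\'eelles. \emph{Ann. Fac. Sci. Toulouse Math. (6)} 31 (2022), 383--422. Section numbers refer to arXiv:2106.15450.

\bibitem[Tut62]{Tut} W.~T.~Tutte. A census of slicings. \emph{Canad. J. Math.} 14 (1962), 708--722.

\bibitem[Vie86]{Vie} G.~X.~Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986.

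\bibitem[Vir84]{Vir} O.~Ya.~Viro. Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7. In \emph{Topology (Leningrad, 1982)}, Lecture Notes in Math. 1060, Springer, 1984.

\end{thebibliography}

\end{document}
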